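\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Relations Between Fixed Markov Processes in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pelster and Kleinert relate Markov processes of one variable by local time and coordinate transformations, at the price that the final process changes with the energy. We remove this dependence by letting the coordinates depend on the energy, and ask when this is possible for $d\ge2$ variables, without assuming detailed balance. The question always reduces to one about two straight lines in a finite-dimensional representation of a conformal symmetry group. For one-parameter groups there are exactly three types of solution: the lines lie on an invariant plane, hyperbolic paraboloid or hyperboloid. For additive noise we determine all pairs with a nonlinear energy relation, whatever the group. As an application, the paraboloid yields pairs of ergodic processes, containing three arbitrary functions, whose Green functions determine each other and whose infinitely many relaxation rates are related by a fractional power.
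\end{abstract}
\maketitle

\noindent
{\bf 1.}~Fokker-Planck equations describe fluctuating systems throughout physics, chemistry and biology. Few of them can be solved, especially when several random variables are coupled \cite{Risken}. It is therefore useful to know which of them are the same problem in disguise. In quantum mechanics such links are found by combining a change of coordinates with a path-dependent time transformation $dt/ds=f(q)$, as Duru and Kleinert did for the hydrogen atom \cite{DK}.

Pelster and Kleinert \cite{PK} adapted this method to Markov processes of one variable and proposed extending it to several. They restore the Fokker-Planck form with an energy-dependent factor which solves an auxiliary second-order equation. Their relation has a drawback: the final drift contains the energy, so that one initial process is tied to a different final process at each energy.

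Later work has classified the one-variable diffusions reducible to hypergeometric equations \cite{AK}, and has treated energy-independent changes of coordinates, time and measure in several variables \cite{DMU}. In mechanics, the exchange of the energy with a coupling constant is known as Darboux inversion, coupling-constant metamorphosis or the St\"ackel transform \cite{AZ,CCM}. Followed by an energy-dependent dilation, it does relate two fixed systems, such as the Coulomb problem and the oscillator, or other dual power laws \cite{Power}. To our knowledge, it has not been determined which other mechanisms can do so.

In this note we address this question for $d\ge2$ variables. We obtain a general criterion (I), its complete solution for one-parameter groups (II), and its complete solution for additive noise and nonlinear energy relations (III). Power-law duality turns out to belong to the first of three types. The second type requires multiplicative noise and gives new relations.

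\medskip\noindent
{\bf 2.}~Consider a Markov process on a connected $d$-dimensional manifold without boundary, for instance an open region of $\mathbb R^d$. Its conditional probability density obeys
\begin{equation}
\partial_tP=-\partial_j(K^jP)+\tfrac12\partial_j\partial_k(D^{jk}P),
\end{equation}
with a smooth drift $K$ and a smooth positive definite diffusion matrix $D$. Paths are killed if they leave the state space. For $E>0$ the Green function
\begin{equation}
G(x,x_0;E)=\int_0^\infty dt\,e^{-Et}P(x,x_0;t)
\end{equation}
is the kernel of $(E-L)^{-1}$, where $L=K^j\partial_j+\frac12D^{jk}\partial_j\partial_k$. On a noncompact space it is the increasing limit of the Dirichlet Green functions of exhausting regions \cite{Pinsky}.

Take an initial and a final process, the latter marked by a tilde. Neither may depend on the energy. We call them {\em related\/} if, for all $E$ in some interval of positive numbers,
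\begin{align}
&\left|\det\frac{\partial\Phi_E}{\partial q}\right|G(\Phi_E(q),\Phi_E(q_0);E)\nonumber\\
&\qquad=f(q;E)\,\frac{F(q_0;E)}{F(q;E)}\,\tilde G(q,q_0;\epsilon(E)).\label{GG}
\end{align}
Here $x=\Phi_E(q)$ is a diffeomorphism of the state spaces, $f$, $F$ and $\epsilon$ are positive, $\epsilon'\ne0$, and everything is smooth in $q$ and $E$. For $d=1$, with $\Phi$ and $f$ independent of $E$, this is the transformation law of Ref.~\cite{PK}.

Equation (\ref{GG}) is equivalent to the operator identity
\begin{equation}
\tilde L-\epsilon=f\,F^{-1}(\Phi_E^*L-E)F,\label{OP}
\end{equation}
where $\Phi_E^*L$ is $L$ written in the coordinates $q$. Indeed, integrating (\ref{GG}) against $(F/f)(\epsilon-\tilde L)\chi$, with a test function $\chi$, gives (\ref{OP}). Conversely, (\ref{OP}) gives (\ref{GG}) for corresponding Dirichlet regions, and hence in the limit.

To analyze (\ref{OP}) we use the metric $g=D^{-1}$, as in the covariant formulation of Ref.~\cite{Graham}, and write $L=\frac12\Delta_g+A\cdot\nabla$ with a one-form $A$. Then
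\begin{align}
L-E&=\tfrac12Y_{g,A}-(V+E),\\
Y_{g,A}&=(\nabla+A)^2-c_dR_g,\nonumber\\
V&=\tfrac12\left(\mathrm{div}A+|A|^2-c_dR_g\right),\nonumber
\end{align}
where $R_g$ is the scalar curvature and $c_d=(d-2)/[4(d-1)]$. The conformal Laplacian $Y$ obeys the standard rules
\begin{align}
F^{-1}Y_{g,A}F&=Y_{g,\,A+d\ln F},\nonumber\\
f\,Y_{g,A}&=Y_{g/f,\,A+\frac{d-2}4d\ln f}.\nonumber
\end{align}
Comparing the terms of second, first and zeroth order in (\ref{OP}), we find
\begin{align}
\Phi_E^*g&=f\tilde g,\label{C1}\\
\tilde A-\Phi_E^*A&=d\ln\left(Ff^{(d-2)/4}\right),\label{C2}\\
\Phi_E^*\left[(V+E)g\right]&=(\tilde V+\epsilon)\tilde g.\label{C3}
\end{align}
Thus $\Phi_E$ is conformal, and it matches the circulations of $A$ and $\tilde A$ around all loops. Once it is known, $f$ and $F$ follow from (\ref{C1}) and (\ref{C2}), with no second-order equation to solve.

What remains is (\ref{C3}). With $u=Vg$ and $\tilde u=\tilde V\tilde g$, it connects two straight lines in the vector space of symmetric tensor fields,
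\begin{equation}
\ell=\{u+Eg\},\qquad\tilde\ell=\{\tilde u+\epsilon\tilde g\}.
\end{equation}
Call a pair {\em trivial\/} if it can be related with a fixed $\Phi$, that is, if one map obeying (\ref{C1}) and (\ref{C2}) identifies the two lines. Then $f$ is constant and $\epsilon$ is linear in $E$. The processes differ only by coordinates, the unit of time and a Doob transformation. So the drawback mentioned above cannot be avoided with fixed coordinates.

Now identify the state spaces by $\Phi_{E_0}$ for some $E_0$. Let $S$ be the group of conformal transformations which change $A$ by an exact form. The conformal group is a Lie group for $d\ge2$ \cite{Kobayashi}, and so is its closed subgroup $S$. The $\Phi_E$ form a curve through the identity of $S$. They generate an arcwise connected subgroup $H$, which is again a Lie group \cite{Yamabe}. We denote the Lie algebras by $\mathfrak s$ and $\mathfrak h$, and let $S$ act on tensors by push-forward. Equation (\ref{C3}) and its derivative read
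\begin{align}
u+Eg&=\Phi_E(\tilde u+\epsilon\tilde g),\label{LL}\\
g&=X_E(u+Eg)+\epsilon'\,\Phi_E\tilde g,\label{DL}
\end{align}
where $X_E=(d\Phi_E/dE)\Phi_E^{-1}\in\mathfrak h$.

Let $N$ be the smallest $\mathfrak s$-invariant space of tensors containing $u$ and $g$, and define $\tilde N$ likewise. Since $\Phi_E$ normalizes $\mathfrak s$, the space $\Phi_E\tilde N$ is the smallest invariant one containing $\Phi_E\tilde u$ and $\Phi_E\tilde g$. By (\ref{LL}), (\ref{DL}) and $\epsilon'\ne0$, an invariant space contains these two tensors exactly if it contains $u$ and $g$. Hence $\Phi_E\tilde N=N$ for all $E$. Setting $E=E_0$ gives $\tilde N=N$, so $N$ is invariant under $H$.

We finish with a standard use of Baire's theorem. The space $N$ is the union of the finite-dimensional spaces $N_n$ obtained by applying at most $n$ generators to $u$ and $g$. For $m\in N$, the closed sets $\{\gamma\in H:\gamma m\in N_n\}$ cover $H$. One of them therefore contains a neighborhood of some $\gamma_0$. Differentiating there, we see that all tensors $Z_1\cdots Z_k\gamma_0m$ with $Z_j\in\mathfrak h$ and $k\ge0$ lie in the same $N_n$. They span a finite-dimensional $\mathfrak h$-invariant space. By uniqueness for transport equations, this space is also $H$-invariant, so it contains the orbit of $m$. Taking $m=u,g,\tilde u,\tilde g$, we arrive at the following criterion, whose sufficiency is contained in (\ref{C1})--(\ref{C3}).

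\smallskip
{\bf(I)} {\em Two processes of $d\ge2$ variables are related if and only if their state spaces can be identified in such a way that $g$ and $\tilde g$ are conformal, $A-\tilde A$ is exact, and the following holds. The lines $\ell$ and $\tilde\ell$ lie in a finite-dimensional representation space $W$ of a connected Lie group $H\subset S$, and a smooth curve in $H$ solves (\ref{LL}) in $W$ for an interval of $E>0$, with $\epsilon>0$ and $\epsilon'\ne0$.}
\smallskip

In particular, a process with discrete $S$ has only trivial partners. If $H$ is transitive, $V$ and $g$ are fixed by finitely many numbers.

\medskip\noindent
{\bf 3.}~We now solve (\ref{LL}) for a nontrivial pair when $H$ is one-dimensional, as it must be if $S$ is. Then $\Phi_E=e^{\tau(E)X}$, and we move $E_0$ to a point where $\tau'\ne0$. For small $\sigma$ and $\rho$, consider the lines
\begin{equation}
\ell_\sigma=e^{\sigma X}\ell,\qquad\tilde\ell_\rho=e^{\rho X}\tilde\ell.
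\end{equation}
By (\ref{LL}), they meet at the point $e^{\sigma X}(u+Eg)$ with $\tau(E)=\rho-\sigma$. Since $E$ and $\epsilon$ are strictly monotonic in $\tau$, this point moves along either line when the other line is varied.

If two lines of one family coincided, they would share two points with a line of the other family, and the pair would be trivial. So the lines within each family are distinct, and two cases remain.

Suppose first that two of the $\tilde\ell_\rho$ lie in a plane. Each $\ell_\sigma$ has two points in this plane and so lies in it. The same then follows for each $\tilde\ell_\rho$. The plane is spanned by any two of the $\tilde\ell_\rho$, and is therefore invariant under the flow.

Otherwise the $\tilde\ell_\rho$ are pairwise skew. Two of them span a three-dimensional affine space, which contains both families by the same reasoning. Three skew lines in this space lie on a unique quadric. It is a hyperbolic paraboloid or a one-sheeted hyperboloid, and it contains all their common transversals \cite{Hilbert}. Hence it contains every $\ell_\sigma$, and then every $\tilde\ell_\rho$. By uniqueness it is invariant, and $\ell$ and $\tilde\ell$ belong to opposite rulings.

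A hyperbolic paraboloid has the parametrization
\begin{equation}
\mu(a,b)=e_0+a\,e_1+b\,e_2+ab\,e_3,\label{PAR}
\end{equation}
with linearly independent $e_1,e_2,e_3$. We take $b$ constant on $\ell$ and $a$ constant on $\tilde\ell$. The flow preserves each ruling and is affine on lines, so $\dot a=\kappa a+\alpha$ and $\dot b=-\nu b+\beta$. Here $\dot b\ne0$ on $\ell$, since $\ell$ moves.

If $\nu$ vanished, $b$ would run through all real values. But $e_1+be_3$ is a nonzero multiple of an image of the metric $g$. It would thus be definite for all $b$, which is impossible for $e_3\ne0$. Hence $\nu\ne0$, and likewise $\kappa\ne0$. After shifting and rescaling $a$ and $b$, we have $\alpha=\beta=0$, $\ell=\{b=1\}$ and $\tilde\ell=\{a=1\}$. Then
\begin{align}
Xe_0&=0,&Xe_1&=\kappa e_1,\nonumber\\
Xe_2&=-\nu e_2,&Xe_3&=(\kappa-\nu)e_3.\label{WT}
\end{align}
The equation $e^{\tau X}\mu(1,b)=\mu(a,1)$ gives $a=e^{\kappa\tau}$ and $b=e^{\nu\tau}$, so that
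\begin{equation}
b=a^{\nu/\kappa},\label{POW}
\end{equation}
where $a$ is linear in $E$ and $b$ is linear in $\epsilon$.

On a hyperboloid the flow fixes the center $e_0$ and preserves the defining form $\langle\cdot,\cdot\rangle$ of signature $(2,1)$. As a Lorentz generator, $X$ annihilates a vector $n\ne0$, so $\langle n,\mu-e_0\rangle$ is conserved. The direction $g$ of $\ell$ is a null vector.

If $\langle n,g\rangle=0$, this direction would be fixed by the flow, because $n^\perp$ contains at most two null directions. The hyperboloid carries only two lines of a given direction, so $\ell$ could not move. Hence $\langle n,g\rangle\ne0$, and likewise $\langle n,\tilde g\rangle\ne0$. The conservation law now makes $\epsilon$ linear in $E$. An instance is the pair of lines $e_0+e_1+E(e_3\pm e_2)$, where $X$ rotates $e_1$ and $e_2$ into each other and annihilates $e_0$ and $e_3$.

In all cases, (\ref{DL}) shows that the flow is transversal to both lines at their intersection. Conversely, on an invariant surface the flow maps a transversal line locally and invertibly onto any other transversal line through the same point. This proves the following.

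\smallskip
{\bf(II)} {\em A nontrivial pair is related by a one-parameter group if and only if, after an identification as in (I), its lines intersect at positive energies, are transversal to the flow there, and are one of the following:

(a) two lines in an invariant plane;

(b) opposite rulings of an invariant hyperbolic paraboloid, with the normal form (\ref{PAR})--(\ref{POW});

(c) opposite rulings of an invariant one-sheeted hyperboloid, in which case $\epsilon$ is linear in $E$.}
\smallskip

The exchange of energy and coupling constant, followed by a dilation \cite{Power}, is of type (a).

\medskip\noindent
{\bf 4.}~Next we admit an arbitrary group $H$, but assume additive noise for both processes, which means that $g$ and $\tilde g$ are flat. Let the pair be nontrivial, and let $\epsilon''\ne0$ on the energy interval. By nontriviality, $\Phi_E\tilde g$ is never a constant multiple of $g$.

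Suppose for the moment that $g$ and $\tilde g$ are eigenvectors of $H$. Then (\ref{LL}) shows that $\Phi_Eu-u$ and $\tilde u-u$ lie in their span. The plane through $u$ with directions $g$ and $\tilde g$ is therefore invariant and contains both lines. For $X=X_{E_0}$ we obtain
\begin{equation}
Xg=\kappa g,\quad X\tilde g=\tilde\kappa\tilde g,\quad Xu=\alpha g+\beta\tilde g.\label{HOM}
\end{equation}
We shall show that there is only one other possibility.

For $d\ge3$, Liouville's theorem says that each $\gamma\in H$ near the identity is locally a M\"obius transformation. Thus $\gamma g$ is a constant multiple of $|x-x_\gamma|^{-4}g$, or of $g$ itself if $x_\gamma=\infty$. These tensors are linearly independent for different $x_\gamma$. By (I) only finitely many $x_\gamma$ occur, and by continuity $x_\gamma=\infty$. So $g$ is an eigenvector, and similarly $\tilde g$.

For $d=2$ we pass to the universal cover, which is conformally the plane or the upper half-plane, with coordinate $\zeta=\xi+i\eta$. There $g=|\omega|^2$ and $\tilde g=|\tilde\omega|^2$, with holomorphic one-forms $\omega,\tilde\omega$ without zeros. Squares of linearly independent forms are linearly independent. By (I), the images of $\omega$ and $\tilde\omega$ under $H$ therefore span a finite-dimensional space. We shall also use the fact that a real space of Hermitian forms of dimension at most two contains at most two directions of rank one.

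On the plane, every generator is conjugate to a translation or to a complex dilation. The coefficient of $\omega$ is then an exponential polynomial or a polynomial, respectively. Having no zeros, it is a single exponential or a constant. Hence $g$ is an eigenvector of every generator, and so is $\tilde g$.

On the half-plane, let first $\dim H=1$. Since $\epsilon''\ne0$, type (c) is excluded. In types (a) and (b) the images $|\gamma\omega|^2$ span at most two dimensions. Being of rank one and continuous in $\gamma$, they have a constant direction. Again $g$ and $\tilde g$ are eigenvectors.

If $\dim H\ge2$, we may assume that $H$ contains the real affine maps $\zeta\mapsto\lambda\zeta+\xi_0$. Finite dimensionality under these maps forces $\omega$ and $\tilde\omega$ to have polynomial coefficients. The remaining generator $\zeta^2\partial_\zeta$ of $SL(2,\mathbb R)$ raises their degree indefinitely, so $H$ is the affine group itself. By (\ref{LL}), $\mathfrak hu$ consists of polynomial tensors, which we regard as Hermitian combinations of polynomial one-forms.

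Now take these one-forms modulo $\omega$. This removes $g$ and $X_Eg$ from (\ref{DL}) and leaves
\begin{equation}
\epsilon'\,|\Phi_E\tilde\omega|^2\equiv-X_Eu.
\end{equation}
The left side has rank one, and the right side lies in a space of dimension at most two. Hence $\Phi_E\tilde\omega$ has a constant direction modulo $\omega$, and stays in the span $\mathcal P$ of $\omega$ and $\tilde\omega$. Interchanging the processes gives $\Phi_E^{-1}\omega\in\mathcal P$. So $\Phi_E$ maps the basis $\tilde\omega,\Phi_E^{-1}\omega$ of $\mathcal P$ into $\mathcal P$, and $\mathcal P$ is $H$-invariant. Translation invariance shows that it is spanned by $d\zeta$ and $\zeta\,d\zeta$.

It follows that $g$, $\tilde g$, $\tilde u-u$ and $\mathfrak hu$ lie in the space $W_0$ spanned by $1,\xi,\eta,|\zeta|^2$, each multiplied by $|d\zeta|^2$. The dilation generator is invertible on $W_0$. Subtracting an element of $W_0$, we can thus make the coefficient of $u$ homogeneous of degree $-2$. Its $\xi$-derivative then has degree $-3$ and is a polynomial, so it vanishes. Therefore
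\begin{equation}
u+Eg=\left(\frac c{\eta^2}+a_0+a_1\xi+a_2\eta+a_3|\zeta|^2\right)|d\zeta|^2,\label{FAM}
\end{equation}
with $a_j$ linear in $E$. The final process has the same form and the same constant $c$.

It remains to show that $a_2=0$. Under the affine group, the three quantities
\begin{equation}
a_3,\qquad a_2,\qquad\delta=4a_0a_3-a_1^2-a_2^2
\end{equation}
are multiplied by $\lambda^4$, $\lambda^3$ and $\lambda^6$. All three are linear in $E$, because $g$ has rank one. Moreover $a_3\not\equiv0$, since otherwise $\omega$ and $\tilde\omega$ would both be multiples of $d\zeta$. If $a_3$ is constant, then $g\propto|d\zeta|^2$ and $\delta$ is not constant. So the triple traces a line in $\mathbb R^3$, as does the final triple.

Since $\dim H=2$, the factor $\lambda$ varies with $E$, and the geometric argument of Sec.~3 applies to these two lines. Among the monomials of degree at most two, only $\delta$ and $a_2^2$ have equal weight, so there is no invariant nonsingular quadric. The invariant planes and lines are the coordinate planes and axes. Hence $a_2\equiv0$ or $\delta\equiv0$. In the latter case the $W_0$-part of (\ref{FAM}) has rank at most one for all $E$, and is therefore a multiple of $g$. Then $a_2/a_3$ is constant on both lines although it scales with $\lambda^{-1}$, and again $a_2\equiv0$.

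Up to a translation and a constant factor, $\omega$ is thus $d\zeta$ or $2\zeta\,d\zeta$. The Cartesian coordinate is $\zeta$ or $\zeta^2=re^{i\varphi}$, and the potential is, respectively,
\begin{align}
V&=\alpha_0+\alpha_1\xi+\alpha_2|\zeta|^2+\frac c{\eta^2},\label{V1}\\
V&=\alpha_0+\frac{\alpha_1\cos(\varphi/2)}{\sqrt r}+\frac{\alpha_2}r+\frac c{2r^2(1-\cos\varphi)}.\label{V2}
\end{align}
We have proved the following.

\smallskip
{\bf(III)} {\em Let a nontrivial pair with additive noise be related with $\epsilon''\ne0$. Then either it is of the planar type (\ref{HOM}), or $d=2$ and each process has, on the universal cover, a potential (\ref{V1}) or (\ref{V2}), with the same $c$.}
\smallskip

In the first case, for $\kappa\tilde\kappa\ne0$, we have
\begin{equation}
V=V_0+\frac\alpha\kappa+\frac\beta{\tilde\kappa}\,\frac{\tilde g}g,\qquad X(V_0g)=0.
\end{equation}
For $d\ge3$ the two Cartesian coordinate systems differ by an inversion, so $\tilde g/g\propto r^{-4}$. For $d=2$, the forms $\omega$ and $\tilde\omega$ are exponentials in a coordinate in which $X$ is a translation. The Cartesian coordinates then differ by a complex power, an exponential or a logarithm. These are the familiar dualities \cite{AZ,Power}, with an invariant term $V_0$ added.

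The second case consists of oscillator and Coulomb potentials of the kind treated by path integrals in Ref.~\cite{Grosche}. For $a_2=0$ and $a_3\ne0$, the affine orbit of (\ref{FAM}) is determined by $c$, the sign of $a_3$, and $\delta/|a_3|^{3/2}$. Two such processes with the same affine-invariant vorticity $dA$ are therefore indeed related wherever these data agree at positive energies and the last quantity has nonzero derivative on both lines.

The argument also shows that type (b) cannot occur if either process has additive noise, since the images of each metric then span exactly two dimensions.

\medskip\noindent
{\bf 5.}~To exhibit type (b), we turn to multiplicative noise. Take the cylinder $\mathbb R\times\Sigma$ with coordinates $(s,\theta)$, where $\Sigma$ is a compact connected Riemannian manifold without boundary. For a sphere, this is $\mathbb R^d\setminus\{0\}$ with $s=\ln|x|$. Choose $\kappa,\nu>0$ and three arbitrary smooth positive functions $p_j(\theta)$, and put
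\begin{equation}
v_1=e^{\kappa s}p_1,\quad v_2=e^{-\nu s}p_2,\quad v_3=e^{(\kappa-\nu)s}p_3.
\end{equation}
Define the operators
\begin{equation}
\mathcal A(a,b)=\tfrac12\Delta+\lambda_0-a\,v_1-b\,v_2-ab\,v_3,
\end{equation}
where $\lambda_0>0$ is the lowest eigenvalue of $-\frac12\Delta+v_1+v_2+v_3$. Let $h>0$ be its eigenfunction, so that $\mathcal A(1,1)h=0$. Our two processes are
\begin{equation}
L=\frac{\frac12\Delta+\nabla\ln h\cdot\nabla}{v_1+v_3},\qquad
\tilde L=\frac{\frac12\Delta+\nabla\ln h\cdot\nabla}{v_2+v_3}.\label{EX}
\end{equation}
They are time changes of a recurrent diffusion. Their stationary densities are proportional to $h^2(v_1+v_3)$ and $h^2(v_2+v_3)$, which are integrable because $h$ has finite potential energy. Both processes are thus ergodic.

From (\ref{EX}) we find
\begin{align}
L-E&=(v_1+v_3)^{-1}h^{-1}\mathcal A(1+E,1)\,h,\nonumber\\
\tilde L-\epsilon&=(v_2+v_3)^{-1}h^{-1}\mathcal A(1,1+\epsilon)\,h.\label{AA}
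\end{align}
The translation $s\mapsto s+t$ pulls $\mathcal A(a,b)$ back to $\mathcal A(ae^{\kappa t},be^{-\nu t})$. Consequently (\ref{GG}) holds for all $E>0$, with
\begin{align}
\Phi_E(s,\theta)&=\left(s-\kappa^{-1}\ln(1+E),\,\theta\right),\nonumber\\
\epsilon(E)&=(1+E)^{\nu/\kappa}-1,\label{SOL}\\
f&=\frac{v_1+(1+\epsilon)v_3}{(1+E)(v_2+v_3)},\qquad F=\frac h{h\circ\Phi_E}.\nonumber
\end{align}
As $E\to0$ we have $F\to1$ and $\epsilon\to0$, which are the conditions imposed in Ref.~\cite{PK} for the stationary limit. For $p_3=0$, the formulas would reduce to power-law duality. For $p_3>0$, the time function changes its shape with the energy.

The transformation also matches the spectra. Let $-1<E<0$. By (\ref{AA}) and the min-max principle \cite{RS}, the number of levels of $L$ above $E$ is the largest dimension of a space of test functions on which $\mathcal A(1+E,1)$ is positive. This number is finite, since the potential grows at both ends of the cylinder.

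The number diverges as $E\to-1$. Indeed, $\mathcal A(0,1)=\frac12\Delta+\lambda_0-v_2$ is positive on arbitrarily many disjoint broad bumps at large $s$, and it stays so for small $1+E$. The translation in (\ref{SOL}) carries the count to that of $\tilde L$ at $\epsilon(E)$. Each process therefore has infinitely many relaxation rates $0=\gamma_0<\gamma_1\le\dots<1$, and with multiplicities they satisfy
\begin{equation}
1-\tilde\gamma_n=(1-\gamma_n)^{\nu/\kappa},\qquad n=0,1,2,\dots\label{LEV}
\end{equation}
For $\nu\ne\kappa$ the pair is nontrivial. A trivial relation would map the spectra linearly, fixing the lowest rate $0$ and the first accumulation point $1$, in contradiction to (\ref{LEV}).

If ergodicity is not required, all coefficients can be elementary. For two populations $x,y>0$ and a constant $\beta>0$, let
\begin{align}
L_0&=\tfrac12x^2\partial_x^2-(\beta x+x^2)\partial_x+\tfrac12y^2\partial_y^2-y^2\partial_y,\nonumber\\
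L&=\frac{L_0}{x^2/2+\beta x},\qquad\tilde L=\frac{L_0}{y^2/2+\beta x}.
\end{align}
Then (\ref{AA}) holds with $h=e^{-x-y}$, $v_1=x^2/2$, $v_2=y^2/2$ and $v_3=\beta x$, if $\frac12\Delta+\lambda_0$ is replaced by $\frac12x^2\partial_x^2-\beta x\partial_x+\frac12y^2\partial_y^2$. The two processes are related by
\begin{align}
\Phi_E(x,y)&=\left((1+E)^{-1/2}x,\ (1+E)^{1/4}y\right),\nonumber\\
1+\epsilon&=\sqrt{1+E}.
\end{align}

Larger groups give further energy relations. On $\mathbb R^k\times\Sigma$, take vectors $\kappa_1,\dots,\kappa_m$ and $\nu_1,\dots,\nu_n$, with $m+n=k+1$, which span $\mathbb R^k$. Let them obey $\sum\alpha_i\kappa_i=\sum\beta_j\nu_j$ with positive coefficients. Use the confining potential
\begin{equation}
\sum_{(i,j)\ne(0,0)}a_ib_j\,e^{(\kappa_i-\nu_j)\cdot s}p_{ij}(\theta),
\end{equation}
where $\kappa_0=\nu_0=0$, $a_0=b_0=1$ and $p_{ij}>0$. Given positive constants $E_i$ and $\epsilon_j$, the lines $a_i=1+E/E_i$, $b_j=1$ and $a_i=1$, $b_j=1+\epsilon/\epsilon_j$ define two processes as before. A translation $t$ connects them if $\kappa_i\cdot t=-\ln(1+E/E_i)$ and $\nu_j\cdot t=-\ln(1+\epsilon/\epsilon_j)$. These $k+1$ equations are solvable precisely when
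\begin{equation}
\prod_{i=1}^m\left(1+\frac E{E_i}\right)^{\alpha_i}=\prod_{j=1}^n\left(1+\frac\epsilon{\epsilon_j}\right)^{\beta_j}.\label{PROD}
\end{equation}

\medskip\noindent
{\bf 6.}~To summarize, energy-dependent coordinates allow the method of Ref.~\cite{PK} to relate two fixed processes of several variables. Every such relation comes from a finite-dimensional representation of a conformal symmetry group. We have listed all solutions for one-parameter groups, and all pairs with additive noise and a nonlinear energy relation. Additive noise admits only the power-law and Coulomb-oscillator types, whereas multiplicative noise admits the new relations (\ref{SOL}) and (\ref{PROD}).

For multiplicative noise and groups of higher dimension, we have the reduction (I) and examples, but no complete list. Our proofs also assume nondegenerate diffusion and globally invertible transformations. Kramers-type equations, and maps which add variables, such as the one used for the three-dimensional hydrogen atom \cite{DK}, remain to be studied.

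\end{document}
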